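\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[breaklinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notations}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand*{\Ext}{\operatorname{Ext}}
\newcommand*{\Pic}{\operatorname{Pic}}
\newcommand*{\Db}{\operatorname{D}^{\sf b}}
\newcommand*{\Z}{\mathbb{Z}}
\newcommand*{\C}{\mathbb{C}}
\newcommand*{\cO}{\mathcal{O}}

\title{Thirteen line bundles on nonminimal Enriques surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An Enriques surface has no exceptional collection of maximal length. Cho showed, by a degeneration and a computer calculation, that such a collection can appear after one point is blown up. We give a short proof by hand, valid for every Enriques surface without smooth rational curves. It consists in inserting three line bundles into Zube's collection of ten.
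\end{abstract}
\maketitle

\section{Introduction}

The purpose of this note is to give an elementary proof of Cho's theorem \cite[Theorem~1.1]{Cho} on derived categories of blown up Enriques surfaces. Vial \cite{Vial} found a numerical obstruction to exceptional collections of maximal length on an Enriques surface. He observed that it disappears after one blow up, and asked whether such a collection then exists. Cho answered this by constructing an Enriques surface for which the conclusion of the following theorem holds. Recall that an Enriques surface is \emph{unnodal} if it contains no smooth rational curve, and that a general Enriques surface is unnodal.

\begin{theorem}[see Theorem~\ref{thm:main}]\label{thm:intro}
Let $S'$ be any unnodal Enriques surface, and let $S$ be its blow up at a general point $x$. Then there is a semiorthogonal decomposition
\[
  \Db(S)=\langle \mathcal A, L_1,\ldots,L_{13}\rangle
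\]
in which $L_1,\ldots,L_{13}$ are line bundles and $K_0(\mathcal A)\simeq\Z/2\Z$.
\end{theorem}

Here ``general'' means that $x$ lies outside nineteen explicit curves.

The only earlier proof we know is the one in \cite{Cho}. Its collection \cite[Theorem~3.2]{Cho} has the numerical shape of the standard collection on the plane blown up at ten points. The exceptional curve $E$ of $S\to S'$ occurs in it with coefficients ranging from $0$ to $6$, so one has to exclude curves on $S'$ with multiplicity up to $6$ at $x$. For this, $S$ is built as a $\mathbb Q$-Gorenstein smoothing following \cite{LP}, and line bundles are compared with those on a rational surface following \cite{Hacking}. After a Galois-theoretic reduction, Macaulay2 solves the resulting interpolation problems for plane curves of degree up to $16$.

We replace that collection by a different one, in which $E$ occurs only with the coefficients $0$ and $1$. No multiple point then arises. Every required vanishing holds either because a divisor of square $-2$ on $S'$ is not effective, or because a curve which does not move misses $x$. Ten of our bundles lie in the component $\Db(S')$ of Orlov's decomposition \cite{Orlov} of $\Db(S)$, and they form the collection of Zube \cite{Zube}. The cohomological facts we use are also well known. What is new is the choice of the other three bundles and of their positions, which was guided by the toric systems of Hille and Perling \cite{HP} (see Remark~\ref{rem:toric}).

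Section~\ref{sec:prelim} lists the classical results that we quote. The collection is written down in Section~\ref{sec:construction} and is shown to be exceptional in Section~\ref{sec:proof}. No result of \cite{Cho} is used.

\begin{notation}\
\begin{enumerate}
\item Surfaces are smooth and projective over $\C$, and divisors are taken up to linear equivalence.
\item We write $h^p(D)$ for the dimension of $H^p(D):=H^p(\cO(D))$. A divisor $D$ is \emph{effective} if $h^0(D)>0$, and \emph{acyclic} if $h^p(D)=0$ for all $p$.
\end{enumerate}
\end{notation}

\section{Preliminaries}\label{sec:prelim}

Let $X$ be a surface with $p_g=q=0$. Since $\Ext^p(\cO_X(D'),\cO_X(D))=H^p(D-D')$, every line bundle on $X$ is exceptional, and $\cO_X(D_1),\ldots,\cO_X(D_n)$ is an exceptional collection if and only if
\begin{equation}\label{eq:criterion}
  D_a-D_b \text{ is acyclic for all } a<b.
\end{equation}
In that case the right orthogonal $\mathcal A$ of the collection satisfies (see \cite{Bondal})
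\begin{equation}\label{eq:sod}
  \Db(X)=\langle\mathcal A,\cO_X(D_1),\ldots,\cO_X(D_n)\rangle,
  \qquad K_0(X)\simeq K_0(\mathcal A)\oplus\Z^n.
\end{equation}

We quote three facts about an Enriques surface $S'$ and its blow up $S$ at a point.
\begin{enumerate}
\item[(a)] We have $p_g=q=0$, and the torsion subgroup of $\Pic S'$ is $\langle K_{S'}\rangle\simeq\Z/2\Z$. In particular the Riemann--Roch formula reads $\chi(D)=1+\frac12D^2$. The lattice $\Pic S'/\langle K_{S'}\rangle$ is isometric to the orthogonal complement of
\[
  \kappa=3e_0-e_1-\cdots-e_{10}
\]
in the lattice with orthogonal basis $e_0,\ldots,e_{10}$, where $e_0^2=1$ and $e_i^2=-1$ for $i\geq1$. See \cite[\S3]{Dolgachev}.

\item[(b)] Unnodal Enriques surfaces exist. Indeed, the surfaces which contain a smooth rational curve form a subvariety of codimension one in the ten-dimensional moduli space. See \cite{BP} and \cite[\S1]{DK}.

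\item[(c)] A surface $X$ with $p_g=q=0$ which is not of general type has $\operatorname{CH}_0(X)\simeq\Z$ \cite{BKL}, and this implies $K_0(X)\simeq\Z^2\oplus\Pic X$ \cite[Lemma~2.7]{GS}. As $\Pic S\simeq\Pic S'\oplus\Z$, we get
\begin{equation}\label{eq:K0}
  K_0(S)\simeq\Z^{13}\oplus\Z/2\Z.
\end{equation}
\end{enumerate}
As in \cite{Cho}, the last fact serves only to identify $K_0(\mathcal A)$.

\section{Construction method}\label{sec:construction}

From now on $S'$ is an unnodal Enriques surface.

\medskip\noindent\textbf{Step 1.}
The vectors $e_1+\kappa,\ldots,e_{10}+\kappa$ and $e_0+3\kappa$ are orthogonal to $\kappa$. Using (a), represent them by divisors $F_1,\ldots,F_{10}$ and $\Delta$ on $S'$. Then
\begin{equation}\label{eq:numbers}
  F_i^2=0,\qquad (F_i.F_j)=1\quad(i\neq j),\qquad (\Delta.F_i)=3,\qquad \Delta^2=10.
\end{equation}
Since $\chi(F_{10})=1$, one of $F_{10}$ and $K_{S'}-F_{10}$ is effective by Serre duality. Replacing each of the eleven divisors $D$ by $K_{S'}-D$ preserves \eqref{eq:numbers}, so we may assume that $F_{10}$ is effective.

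\medskip\noindent\textbf{Step 2.}
Define three more divisors on $S'$ by
\[
  G_3=F_1+F_2+F_3-\Delta,\qquad G_6=F_1+\cdots+F_6-2\Delta,\qquad G_{10}=0.
\]

\medskip\noindent\textbf{Step 3.}
Let $\pi\colon S\to S'$ be the blow up at a point $x$, with exceptional curve $E$. In the sequence $\pi^*F_1,\ldots,\pi^*F_{10}$, insert $\pi^*G_k+E$ immediately after $\pi^*F_k$ for $k=3,6,10$. Omitting $\pi^*$, we obtain
\begin{equation}\label{eq:collection}
  F_1,\,F_2,\,F_3,\ \ G_3+E,\ \ F_4,\,F_5,\,F_6,\ \ G_6+E,\ \ F_7,\,F_8,\,F_9,\,F_{10},\ \ G_{10}+E.
\end{equation}

\begin{notation}
The indices $i,j$ always run over $\{1,\ldots,10\}$, and $k,l$ run over $\{3,6,10\}$. Thus $F_i$ precedes $G_k+E$ in \eqref{eq:collection} exactly when $i\leq k$.
\end{notation}

\begin{theorem}\label{thm:main}
Each of the nineteen linear systems $\lvert F_i-G_k\rvert$ with $i\leq k$ has exactly one member $C_{ik}$. If $x$ lies on none of the curves $C_{ik}$, then the line bundles of the thirteen divisors \eqref{eq:collection} form an exceptional collection in $\Db(S)$.
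\end{theorem}

\section{The proof}\label{sec:proof}

We first check that, apart from $E$, all differences in \eqref{eq:collection} have square $-2$ or $0$.

\begin{lemma}\label{lem:squares}
We have $(F_i-F_j)^2=(G_k-G_l)^2=-2$ for $i\neq j$ and $k\neq l$, and
\[
  (F_i-G_k)^2=\begin{cases}\phantom{-}0 & i\leq k,\\ -2 & i>k.\end{cases}
\]
Moreover, $(G_k.F_{10})=0$ for all $k$.
\end{lemma}

\begin{proof}
By \eqref{eq:numbers}, $(F_i-F_j)^2=-2$ and
\[
  G_3^2=(G_6-G_3)^2=6-18+10=-2,\qquad G_6^2=30-72+40=-2.
\]
This is the first assertion. The others are clear for $k=10$. For $k=3,6$, the number $(F_i.G_k)$ equals $(k-1)-k=-1$ if $i\leq k$ and $k-k=0$ if $i>k$, and we have $(F_i-G_k)^2=-2(F_i.G_k)-2$.
\end{proof}

Next we recall the cohomology of such divisors. Part (1) below is \cite[Proposition~2.1]{BN}, and part (2) is a classical property of half-fibers of elliptic pencils (see \cite[\S4]{Dolgachev}). We include the proofs.

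\begin{lemma}\label{lem:enriques}
Let $D$ be a divisor on $S'$.
\begin{enumerate}
\item If $D^2=-2$, then $D$ is acyclic.
\item If $D^2=0$ and $(D.F)=1$ for some effective divisor $F$ with $F^2=0$, then $h^0(D)=1$ and $h^1(D)=h^2(D)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
An integral curve $C\subset S'$ is not smooth rational, so $C^2=2p_a(C)-2\geq0$ by adjunction. Hence any two effective divisors on $S'$ have nonnegative intersection number.

(1) Both $D$ and $K_{S'}-D$ have negative square, so neither is effective. Thus $h^0(D)=h^2(D)=0$, and $\chi(D)=0$ gives $h^1(D)=0$.

(2) The divisor $K_{S'}-D$ meets $F$ negatively, so $h^2(D)=0$. As $\chi(D)=1$, the divisor $D$ is effective, and it remains to show that $h^1(D)=0$. Write $F$ as a sum of integral curves. Each meets $D$ nonnegatively, so one of them, say $C$, has $(D.C)=1$. Also $0\leq C^2\leq F^2=0$. Therefore $(D-C)^2=-2$, and $D-C$ is acyclic by (1). The sequence
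\[
  0\to\cO_{S'}(D-C)\to\cO_{S'}(D)\to\cO_C(D)\to0
\]
and duality on $C$ now give $h^1(D)=h^1(\cO_C(D))=h^0(\cO_C(K_{S'}+C-D))$. The last line bundle has degree $-1$ on an integral curve, so it has no nonzero section.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We claim that
\begin{equation}\label{eq:rigid}
  h^0(F_i-G_k)=1,\qquad h^1(F_i-G_k)=h^2(F_i-G_k)=0\qquad\text{for } i\leq k.
\end{equation}
These divisors have square $0$ by Lemma~\ref{lem:squares}. If $i\neq10$, their intersection number with $F_{10}$ is $1$, so Lemma~\ref{lem:enriques}(2) applies with $F=F_{10}$. In particular $F_1=F_1-G_{10}$ is effective, and the same lemma with $F=F_1$ settles the remaining case $i=k=10$. This proves \eqref{eq:rigid}, and with it the first assertion.

Now suppose that $x$ lies on no $C_{ik}$. We verify \eqref{eq:criterion}. A term of \eqref{eq:collection} minus a later term has one of the following three forms, where the last column comes from Lemma~\ref{lem:squares}.
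\[
\begin{array}{l|l|r}
  \text{difference} & \text{divisor $D$ on $S'$} & D^2\\ \hline
  \pi^*D   & F_i-F_j\ \ (i<j)\quad\text{or}\quad G_k-G_l\ \ (k<l) & -2\\
  \pi^*D+E & G_k-F_i\ \ (i>k) & -2\\
  \pi^*D-E & F_i-G_k\ \ (i\leq k) & 0
\end{array}
\]
Recall that $H^p(S,\pi^*D)=H^p(S',D)$ for all $p$. In the first two rows $\pi^*D$ is therefore acyclic, by Lemma~\ref{lem:enriques}(1). So is $\pi^*D+E$, because the last term of
\[
  0\to\cO_S(\pi^*D)\to\cO_S(\pi^*D+E)\to\cO_E(-1)\to0
\]
has no cohomology on $E\simeq\mathbb P^1$. For the third row, consider
\[
  0\to\cO_S(\pi^*D-E)\to\cO_S(\pi^*D)\to\cO_E\to0.
\]
By \eqref{eq:rigid}, the middle term has one-dimensional $H^0$ and no higher cohomology, and the same is true of $\cO_E$. The map $H^0(\pi^*D)\to H^0(\cO_E)$ evaluates the equation of $C_{ik}$ at $x$. It is an isomorphism since $x\notin C_{ik}$. Hence $\pi^*D-E$ is acyclic.
\end{proof}

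\begin{proof}[Proof of Theorem~\ref{thm:intro}]
For $x$ in the dense open set $S'\setminus\bigcup C_{ik}$, Theorem~\ref{thm:main} and \eqref{eq:sod} give the decomposition. By \eqref{eq:sod} and \eqref{eq:K0}, we have $K_0(\mathcal A)\oplus\Z^{13}\simeq\Z^{13}\oplus\Z/2\Z$. Comparing ranks and torsion subgroups gives $K_0(\mathcal A)\simeq\Z/2\Z$.
\end{proof}

Since unnodal surfaces exist by (b), this proves \cite[Theorem~1.1]{Cho} in full.

\begin{remark}\label{rem:toric}
The following is not needed for the proof, but explains where \eqref{eq:collection} comes from. Hille and Perling \cite{HP} study a collection $\cO(D_1),\ldots,\cO(D_n)$ of maximal length on a rational surface through the differences $A_a=D_{a+1}-D_a$, where $D_{n+1}=D_1-K$. They show that the $A_a^2$ are the self-intersection numbers of the boundary curves of a smooth toric surface. On our surface $K_S$ is numerically equivalent to $E$, so $\chi(-A_a)=0$ says that the coefficient of $E$ in $A_a$ is $A_a^2+2$. To avoid multiple points one should therefore look for a toric surface with thirteen boundary curves for which the partial sums of the numbers $A_a^2+2$ stay small. The cycle
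\[
  (-2,-2,-1,-3,\ -2,-2,-1,-3,\ -2,-2,-2,-1,-4)
\]
has its first twelve partial sums in $\{0,1\}$, and it is the cycle of \eqref{eq:collection}.
\end{remark}

\end{document}
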